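\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Conventions}
\newtheorem*{question}{Question}
\newcommand{\MC}{\mathit{MC}}
\newcommand{\MCC}{\mathit{MCC}}
\newcommand{\MD}{\mathit{MD}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HP}{\mathbb HP}
\newcommand{\fil}{\operatorname{fil}}

\title{The minimum dimension and the minimum measure of coincidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given maps $f_1,f_2\colon M^m\to N^n$, we determine the least dimension to which their coincidence set can be reduced by homotopies. It is at most $d$ precisely if $(f_1,f_2)$ lifts to the space obtained from $N\times N$ by replacing the diagonal with a fibrewise Postnikov section of the sphere tangent bundle. For $n\ge3$ we also determine the infimum of the $d$--dimensional Hausdorff measure of the coincidence set. For $d=0$ this is an exact formula for the minimum number $\MC(f_1,f_2)$. For $d=m-n$ it is a Wecken theorem which holds in every codimension.

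In the stable range the least dimension equals the skeletal filtration of Koschorke's normal bordism invariant. For maps defined on spheres we obtain a gap theorem, and we list all pairs of maps into $3$--manifolds whose coincidence set can be made thinner than a generic one. In particular, an essential map $S^m\to S^3$ has at most three point inverses of dimension less than $m-3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the smallest dimension and the smallest measure that coincidence sets can have within given homotopy classes. No restriction is placed on the codimension.

Let $f_1,f_2\colon M\to N$ be continuous maps from a closed $m$--manifold to an $n$--manifold, $n\ge2$, and put
\[
C(f_1,f_2)=\{x\in M\mid f_1(x)=f_2(x)\}.
\]
The guiding problem of Koschorke's paper \cite{K2} is to find out how small homotopies can make this set. He studies the least number $\MC(f_1,f_2)$ of its points and the least number $\MCC(f_1,f_2)$ of its path components. When $m=n\ge3$ both equal the Nielsen number; this is the classical Wecken theorem. When $m>n$ the first number is frequently infinite, and the second does not distinguish a point from a manifold of dimension $m-n$. Moreover the Wecken theorem for $\MCC$, valid for $m<2n-2$ \cite{K1}, fails already for $m=2n-2$ \cite{KR}. We measure the size of the coincidence set directly.

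\begin{definition}
Let $\dim$ denote covering dimension, with $\dim\emptyset=-1$, and let $\Hm^d$ denote $d$--dimensional Hausdorff measure for a fixed Riemannian metric on $M$. Put
\begin{align*}
\MD(f_1,f_2)&:=\min\{\dim C(f_1',f_2')\mid f_1'\sim f_1,\ f_2'\sim f_2\},\\
\MC_d(f_1,f_2)&:=\inf\{\Hm^d(C(f_1',f_2'))\mid f_1'\sim f_1,\ f_2'\sim f_2\},\qquad d=0,1,2,\dots
\end{align*}
\end{definition}

Thus $\MC_0=\MC$. The pair is \emph{loose}, ie it can be made coincidence free, exactly if $\MD=-1$. Transversality gives $\MD\le m-n$ whenever $m\ge n$.

\begin{question}
What are $\MD(f_1,f_2)$ and $\MC_d(f_1,f_2)$? When can the coincidence set be made thinner than general position suggests?
\end{question}

The earlier results known to us concern the two ends of the scale. At the top there is the primary obstruction, studied by Gon\c{c}alves--Jezierski--Wong \cite{GJW}; if it is nonzero then $\MD=m-n$. At the bottom there are Wyler's work on injective points \cite{Wy} and Koschorke's necessary conditions for the finiteness of $\MC$. The latter involve Hopf--Ganea invariants, and they are sufficient for $M=S^m$ under additional hypotheses \cite[Sections 3, 6 and 7]{K2}.

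Our answer uses one space for each codimension $c\ge n$. Let $D$ be a closed tubular neighbourhood of the diagonal $\Delta\subset N\times N$, let $W$ be the closure of its complement, and let $S=D\cap W$; this is the sphere tangent bundle of $N$. Enlarge $S\to\Delta$ to a fibration $P_c\to\Delta$ by killing the homotopy groups $\pi_i(S^{n-1})$, $i\ge c-1$, of the fibre. Glue in $P_c$ in place of $D$:
\begin{equation}\label{Bc}
q\colon\ B_c:=W\cup_SP_c\longrightarrow W\cup_SD=N\times N .
\end{equation}
The map $q$ is a weak equivalence for $c=n$. As $c$ grows, $B_c$ approaches the configuration space $N\times N-\Delta$. A \emph{lifting} of $(f_1,f_2)$ to $B_c$ is a map $g\colon M\to B_c$ together with a homotopy $q\circ g\sim(f_1,f_2)$.

\begin{thm}\label{A}
For $-1\le d\le m-n$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\MD(f_1,f_2)\le d$;
\item[(ii)] $(f_1,f_2)$ is homotopic to a pair whose coincidence set is a subpolyhedron of dimension at most $d$;
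\item[(iii)] $(f_1,f_2)$ has a lifting to $B_{m-d}$.
\end{enumerate}
\end{thm}

Hausdorff dimension is never smaller than covering dimension \cite[Chapter VII]{HW}. So $\MD$ is also the least Hausdorff dimension of a coincidence set.

Now let $n\ge3$. The pairs $(x,[\theta])$, where $[\theta]$ is a homotopy class of paths from $f_1(x)$ to $f_2(x)$, form a covering space $\widehat M$ of $M$. Its components $M_A$ correspond to the Reidemeister classes $A$. Given a lifting $g$ to $B_{m-d}$, the first obstruction to deforming $g$ into $W$ is Poincar\'e dual to a class
\begin{equation}\label{og}
o(g)=\sum_Ao_A(g)\ \in\ H_d(\widehat M;\mathcal G)=\bigoplus_AH_d(M_A;\mathcal G).
\end{equation}
Here $\mathcal G$ is a local system with fibre $\pi_{m-d-1}(S^{n-1})$ (cf Section \ref{sec3}). The \emph{size} $\|o\|$ of a class $o\in H_d(\widehat M;\mathcal G)$ is the infimum of $\Hm^d(|z|)$ over the piecewise linear cycles $z$ which represent it, $|z|$ being the support of $z$. Multiplicities are not counted.

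\begin{thm}\label{B}
Assume $n\ge3$ and $0\le d\le m-n$. Then
\[
\MC_d(f_1,f_2)=\inf_g\ \sum_A\|o_A(g)\|,
\]
where $g$ runs through the liftings of $(f_1,f_2)$ to $B_{m-d}$, and $\inf\emptyset=\infty$.
\end{thm}

The two extreme cases deserve a separate statement.

\begin{cor}\label{Wecken}
Assume $m\ge n\ge3$.

{\rm(i)} $\MC(f_1,f_2)$ is finite if and only if $(f_1,f_2)$ lifts to $B_m$. In that case it is the minimum of $\#\{A\mid o_A(g)\ne0\}$ over all liftings $g$.

{\rm(ii)} {\rm(Wecken theorem in arbitrary codimension)} Let $[C_A]\in H_{m-n}(M_A;\mathcal G)$ be the fundamental classes of the Nielsen classes of a generic pair homotopic to $(f_1,f_2)$. Then
\[
\MC_{m-n}(f_1,f_2)=\sum_A\|[C_A]\| .
\]
\end{cor}

For $m=n$ a summand in (ii) is $1$ or $0$ according as the class $A$ is essential or not, and we recover the classical theorem. Jiang's examples \cite{Ji} show that the assumption $n\ge3$ is needed.

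The remaining results evaluate the criterion of Theorem \ref{A}. Let $E=E(f_1,f_2)$ be the space of pairs $(x,\theta)$, where $\theta$ is a path from $f_1(x)$ to $f_2(x)$. A generic coincidence manifold, mapped to $E$ by constant paths, defines Koschorke's normal bordism invariant (cf \cite{K1} and Hatcher--Quinn \cite{HQ})
\[
\widetilde\omega(f_1,f_2)\in\Omega_{m-n}(E;\widetilde\varphi),
\]
where $\widetilde\varphi$ is the pullback of $f_1^*TN-TM$. Let $\fil\widetilde\omega(f_1,f_2)$ be the least $d\ge-1$ such that this class comes from $\Omega_{m-n}(L;j^*\widetilde\varphi)$ for some map $j\colon L\to E$ defined on a finite complex of dimension $d$.

\begin{thm}\label{C}
We always have $\MD(f_1,f_2)\ge\fil\widetilde\omega(f_1,f_2)$. Equality holds if $m<2n-2$.
\end{thm}

The range is sharp, since for $m=2n-2$ there are pairs with $\widetilde\omega=0$ which are not loose \cite{KR}.

Next let $M$ be a sphere. Here any obstruction to the finiteness of $\MC$, for instance a nontrivial Hopf--Ganea invariant, forces a dimension bound which grows with the connectivity of $N$.

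\begin{thm}\label{D}
Assume $n\ge3$ and $1\le r\le n-1$, and suppose that $\pi_i(N-\{*\})=0$ for $2\le i\le r$. Then for all $m$ and all $f_1,f_2\colon S^m\to N$,
\[
\MC(f_1,f_2)<\infty\qquad\text{or}\qquad\MD(f_1,f_2)\ge r .
\]
\end{thm}

\begin{example}\label{ex}
Let $m\ge n\ge3$.

(a) A map $f\colon S^m\to S^n$ with a single point inverse of dimension at most $n-2$ is homotopic to a suspension, however large $m$ may be. (For generic point inverses this is the surjectivity part of Freudenthal's theorem.) If $m\le3n-5$, then $\MD(f,*)$ equals $-1$, $0$ or $n-1$ according as $[f]$ is zero, is a nonzero suspension, or has nonzero Hopf invariant.

(b) For $f\colon S^m\to\R P^n$ and $d\le m-n$ we have $\MD(f,*)\le d$ if and only if the lifted map $S^m\to S^n$ factors, up to homotopy, through the suspension of the $(m-d-2)$--connected cover of $S^{n-1}$.
\end{example}

For three-dimensional targets we can say exactly when general position is optimal. Let $\eta\in\pi_4(S^3)$ and $\eta^2\in\pi_5(S^3)$ be the nonzero elements. Let $\beta\in\pi_6(S^3)\cong\Z_{12}$ be the Hopf construction of the standard action $S^3\times S^2\to S^2$. Define subgroups of $\pi_m(S^3)$ by
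\[
T_k:=\begin{cases}
\Sigma\pi_{m-1}(S^2)+\beta\circ\pi_m(S^6)&\text{if }k=1;\\
\eta\circ\pi_m(S^4)&\text{if }k=2;\\
\eta^2\circ\pi_m(S^5)&\text{if }k=3;\\
0&\text{if }k\ge4.
\end{cases}
\]

\begin{thm}\label{E}
Assume $m\ge4$.

{\rm(i)} A map $f\colon S^m\to S^3$ is homotopic to a map under which $k$ distinct points have inverse images of dimension less than $m-3$ if and only if $[f]\in T_k$.

{\rm(ii)} Let $N=S^3/G$, where $G$ is a group of order $k$ acting freely, and let $\tilde f_1,\tilde f_2\colon S^m\to S^3$ cover $f_1,f_2\colon S^m\to N$. Then $\MD(f_1,f_2)<m-3$ if and only if $[\tilde f_1]-[\tilde f_2]\in T_k$.
\end{thm}

Every other $3$--manifold has a noncompact universal cover, by Perelman's theorem. For such targets all pairs of maps from $S^m$ are loose \cite[Section 6]{K2}.

\begin{cor}\label{F}
{\rm(i)} An essential map $S^m\to S^3$, $m\ge4$, has at most three point inverses of dimension less than $m-3$. The bound is attained in the class $\eta^2$.

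{\rm(ii)} If the order of $[f]\in\pi_m(S^3)$, $m\ge4$, is divisible by a prime $p\ge5$, then every point inverse of $f$ has dimension at least $m-3$.
\end{cor}

For example, an element of order $p\ge5$ in $\pi_{2p}(S^3)$ has $\MD(f,*)=2p-3$. The bound of Theorem \ref{C} is at most $0$ here, because $\Omega^{fr}_{2p-3}(\Omega S^3)\cong\bigoplus_{j\ge0}\pi^S_{2p-3-2j}$ has $p$--torsion only in the summand $j=0$. So the gap between $\MD$ and the stable bound can be arbitrarily large.

\begin{remark}
Several ingredients have precedents elsewhere. Replacing cells by Eilenberg--MacLane spaces in order to control dimension is the idea of the Edwards--Walsh complexes \cite{Wa}. Singular sets on dual skeleta, viewed as cycles with coefficients in a homotopy group, are familiar from Sobolev maps (cf Pakzad--Rivi\`ere \cite{PR}). Squeezing excess volume into a lower skeleton goes back to White \cite{Wh}. The proof of Theorem \ref{C} adapts the method of Klein--Williams \cite{KW}.
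\end{remark}

Theorems \ref{A}, \ref{B}, \ref{C}, \ref{D} and \ref{E} are proved in Sections \ref{sec2} to \ref{sec6}, in this order.

\begin{conv}
The manifolds $M$ and $N$ are smooth, connected and without boundary. A smooth triangulation of $M$ is fixed, and the words \emph{polyhedron} and \emph{PL} refer to it. Covering spaces carry the lifted metric and PL structure. Fibrations are Serre fibrations, $\Sigma$ denotes suspension, and $*$ denotes a point or the constant map with that value. By Brooks \cite{Br}, any coincidence set which can be reached by deforming both maps can be reached by deforming only the first. In particular, $\MD(f,*)$ is the least dimension of $f'^{-1}(*)$ for $f'\sim f$.
\end{conv}

\section{Postnikov sections and the minimum dimension}\label{sec2}

It costs nothing to treat general inverse image problems, and we will need this in Sections \ref{sec5} and \ref{sec6}. Let $X$ be a smooth manifold and $Y\subset X$ a smooth submanifold of codimension $n\ge2$ which is closed as a subset. Identify a closed tubular neighbourhood with the normal unit disc bundle $\pi\colon D\to Y$. Let $S$ be the unit sphere bundle and $W=X-\mathring D$.

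For $c\ge n$ choose a Moore--Postnikov factorization
\[
S\subset P_c\xrightarrow{\ \pi\ }Y
\]
of $\pi|S$. Thus $(P_c,S)$ is a $(c-1)$--connected relative cell complex, and $\pi$ is a fibration whose fibres have trivial homotopy groups in degrees $\ge c-1$. The exact sequence of the pair of fibres gives
\begin{equation}\label{rel}
\pi_j(P_c,S)\cong\pi_{j-1}(S^{n-1})\qquad\text{for }j\ge c .
\end{equation}
Since the fibres of $D$ are contractible, the inclusion $S\subset D$ extends to a map $P_c\to D$ over $Y$. Together with the identity of $W$ it defines
\[
q\colon B_c=W\cup_SP_c\longrightarrow X .
\]
Theorem \ref{A} is the case $(X,Y)=(N\times N,\Delta)$ of the following result.

\begin{thm}\label{general}
For $F\colon M\to X$ and $n\le c\le m+1$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\dim F'^{-1}(Y)\le m-c$ for some $F'\sim F$;
\item[(ii)] $F'^{-1}(Y)$ is a subpolyhedron of dimension at most $m-c$ for some $F'\sim F$;
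\item[(iii)] $F$ has a lifting to $B_c$.
\end{enumerate}
\end{thm}

We prove the two nontrivial implications in the more precise form needed in Section \ref{sec3}. Given $F$, put $C=F^{-1}(Y)$ and $V=F^{-1}(\mathring D)$. Let $|F|\colon V\to[0,1)$ be the fibrewise norm. The compact sets $U_\varepsilon=\{x\in V\mid |F(x)|\le\varepsilon\}$ form a neighbourhood basis of $C$.

\begin{lem}\label{up}
Assume $\dim C\le m-c$. Then there is a continuous family of liftings $g_\varepsilon\colon M\to B_c$ of $F$, $0<\varepsilon<1$, such that
\[
g_\varepsilon(V)\subset P_c\qquad\text{and}\qquad g_\varepsilon(M-U_\varepsilon)\subset W .
\]
The homotopies $q\circ g_\varepsilon\sim F$ keep $V$ in $D$.
\end{lem}

\begin{proof}
First we show that
\begin{equation}\label{van}
H^i(V,V-C;\mathcal A)=0\qquad\text{for }i<c
\end{equation}
and for every local system $\mathcal A$ on $V$. Let $\widetilde V$ be the universal cover of a component of $V$, and let $\widetilde C\subset\widetilde V$ be the inverse image of $C$. This closed set is locally homeomorphic to open subsets of $C$, so its dimension is at most $m-c$. By Alexander duality
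\[
H_i(\widetilde V,\widetilde V-\widetilde C;\Z)\cong\check H^{m-i}_{\rm cpt}(\widetilde C;\Z)=0\qquad\text{for }i<c .
\]
The relative singular chain complex consists of free modules over the group ring of the deck group. Hence it has an equivariant contraction in degrees $<c$, and \eqref{van} follows.

Put $u=\pi\circ F\colon V\to Y$. On $V-C$ the map $u$ lifts to $s=F/|F|\colon V-C\to S\subset P_c$. Apply obstruction theory to the fibration $P_c\to Y$ and a CW model of the pair $(V,V-C)$. The fibre is connected and simple, and the obstructions lie in the groups $H^{j+1}(V,V-C;\pi_j(\text{fibre}))$. These vanish by \eqref{van} if $j\le c-2$, and their coefficients vanish if $j\ge c-1$. We obtain a map $t\colon V\to P_c$ over $u$, and a homotopy $h\colon(V-C)\times[0,1]\to P_c$ over $u$ from $t|(V-C)$ to $s$. Define
\[
g_\varepsilon(x)=\begin{cases}
t(x)&\text{if }|F(x)|\le\varepsilon/2;\\
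h\bigl(x,\tfrac2\varepsilon|F(x)|-1\bigr)&\text{if }\varepsilon/2\le|F(x)|\le\varepsilon;\\
s(x)&\text{if }\varepsilon\le|F(x)|<1;\\
F(x)&\text{if }x\notin V.
\end{cases}
\]
This is continuous in $(\varepsilon,x)$. For $x\in V$ the points $q(g_\varepsilon(x))$ and $F(x)$ lie in the same fibre of $D$. The linear homotopy between them extends by the constant homotopy outside $V$.
\end{proof}

In the next lemma a \emph{cell decomposition} of $M$ is a finite regular CW structure whose closed cells are PL balls. Its barycentric subdivision is a PL triangulation.

\begin{lem}\label{down}
Assume that $g\colon M\to B_c$ maps each closed cell of a cell decomposition into $W$ or into $P_c$. Let $K$ be the full subcomplex of the barycentric subdivision spanned by the barycentres of those cells of dimension at least $c$ which are not mapped into $W$. Then $\dim K\le m-c$, and $q\circ g$ is homotopic to a map $F'$ with $F'^{-1}(Y)=K$.
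\end{lem}

\begin{proof}
A simplex of $K$ is a chain of cells with dimensions between $c$ and $m$. So $\dim K\le m-c$.

Let $Q$ and $U$ be the unions of the closed cells which are mapped into $W$ and into $P_c$, respectively. Then $M=Q\cup U$ and $g(Q\cap U)\subset S$. Put $u=\pi\circ g|U$, and let $L$ be the union of $Q\cap U$ and the $(c-1)$--skeleton of $U$.

Since $(P_c,S)$ is $(c-1)$--connected, $g|L$ can be deformed into $S$ relative to $Q\cap U$. By the homotopy lifting property of $S\to Y$, the map $u|L$ therefore has a lift to $S$ which agrees with $g$ on $Q\cap U$. Now $K$ and $L$ are complementary full subcomplexes of the subdivided $U$, so $L$ is a strong deformation retract of $U-K$. Hence the lift extends to a lift $s\colon U-K\to S$ of $u$.

Choose $\rho\colon U\to[0,1]$ with $\rho^{-1}(0)=K$ and $\rho|L=1$. Define $F'$ to be $g$ on $Q$, $\rho\cdot s$ on $U-K$, and $u$ on $K$. This map is continuous and $F'^{-1}(Y)=K$. It is homotopic to $q\circ g$, relative to $Q$, by the linear homotopy in the fibres of $D$.
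\end{proof}

To arrange the hypothesis of Lemma \ref{down}, fix a collar $S\times[0,2]\subset W$ of $S=S\times\{0\}$. The open sets
\begin{equation}\label{cover}
O_W=B_c-P_c\qquad\text{and}\qquad O_P=P_c\cup(S\times[0,1))
\end{equation}
cover $B_c$. Collapsing the first half of the collar gives a selfmap $\kappa\sim\operatorname{id}$ of $B_c$ with $\kappa(O_W)\subset W$ and $\kappa(O_P)\subset P_c$.

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma \ref{up}. Given a lifting $g$, triangulate $M$ so finely that $g$ maps each simplex into $O_W$ or into $O_P$. Lemma \ref{down}, applied to $\kappa\circ g$, yields (ii).
\end{proof}

\begin{remark}
If $n=2$, then $W\subset B_c$ is a weak equivalence for all $c\ge3$. So a pair of maps into a surface is either loose or has $\MD=m-2$.
\end{remark}

\section{The minimum measure and the Wecken theorem}\label{sec3}

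In this section $n\ge3$, $(X,Y)=(N\times N,\Delta)$, $F=(f_1,f_2)$, $0\le d\le m-n$ and $c=m-d$. We write $B$ and $P$ for $B_c$ and $P_c$.

First we define the class \eqref{og}. Since $c\ge n\ge3$, we have
\[
\pi_1(W)\cong\pi_1(B)\cong\pi_1(X)\qquad\text{and}\qquad\pi_1(S)\cong\pi_1(P)\cong\pi_1(\Delta),
\]
and the second group injects into the first. Hence the universal cover of $B$ is the universal cover of $W$ with one copy of the universal cover of $P$ attached for each coset of $\pi_1(\Delta)$ in $\pi_1(X)$. The pair $(B,W)$ is $(c-1)$--connected. By excision and the Hurewicz theorem,
\begin{equation}\label{ind}
\pi_c(B,W)\cong\Z[\pi_1(X)]\otimes_{\Z[\pi_1(\Delta)]}\pi_c(P,S).
\end{equation}

The covering $\widehat X\to X$ which belongs to $\pi_1(\Delta)$ consists of the homotopy classes of paths in $N$, and $\widehat M=F^*\widehat X$. The module $\pi_c(P,S)\cong\pi_{c-1}(S^{n-1})$ (cf \eqref{rel}) defines a local system on $\widehat X$. Let $\mathcal G$ be its pullback to $\widehat M$, twisted by the orientation character of $M$. For a lifting $g$, Poincar\'e duality and \eqref{ind} give
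\begin{equation}\label{PD}
H^c(M;g^*\pi_c(B,W))\cong H_d(\widehat M;\mathcal G).
\end{equation}
On the chain level, the value of a cochain on the cell dual to a $d$--simplex $\sigma$ has one component for each lift of $\sigma$ to $\widehat M$, and this component is the coefficient of that lift. We let $o(g)$ correspond under \eqref{PD} to the primary obstruction to deforming $g$ into $W$.

Clearly $\|o(g)\|=\sum_A\|o_A(g)\|$. A homotopy of $F$ transports liftings and induces an isomorphism of the coverings $\widehat M$ over $M$. So the right hand side in Theorem \ref{B} is a homotopy invariant.

To deal with arbitrary compact sets we use Feuvrier's polyhedral approximation theorem \cite[Section 3]{Fe} (cf also \cite{FFL}):

\emph{Let $K\subset\R^\ell$ be compact with $\Hm^d(K)<\infty$, where $0<d<\ell$, and let $\varepsilon>0$. Then there is a Lipschitz selfmap $\phi$ of $\R^\ell$, $\varepsilon$--close to the identity, such that $\phi(K)$ lies in a compact $d$--dimensional polyhedron and $\Hm^d(\phi(K))\le\Hm^d(K)+\varepsilon$.}

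It enters only through the next lemma, and only for $d>0$ and nonpolyhedral $K$.

\begin{lem}\label{size}
Let $K\subset\widehat M$ be compact. If $o\in H_d(\widehat M;\mathcal G)$ can be represented in every neighbourhood of $K$, then $\|o\|\le\Hm^d(K)$.
\end{lem}

\begin{proof}
We may assume $\Hm^d(K)<\infty$. If $K$ is a polyhedron, in particular if $d=0$, retract a regular neighbourhood onto $K$.

Otherwise fix $\varepsilon>0$ and embed a compact neighbourhood of $K$ isometrically in some $\R^\ell$. On a small open neighbourhood $O$ of $K$ in $\R^\ell$, the normal projection $\rho\colon O\to\widehat M$ satisfies $\|d\rho\|\le1+\varepsilon$. Choose $\phi$ as above, so close to the identity that the linear homotopy keeps $K$ in $O$. Subdivide the polyhedron containing $\phi(K)$ so finely that the simplices which meet $\phi(K)$ lie in $O$. In each of these $d$--simplices which is not contained in $\phi(K)$, push $\phi(K)$ radially to the boundary. We have now deformed $K$, within $O$, into a polyhedron $L$ with $\dim L\le d$ and $\Hm^d(L)\le\Hm^d(K)+\varepsilon$.

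As $L$ and $O$ are absolute neighbourhood retracts, a neighbourhood of $K$ can be deformed into $L$ as well. Hence $o$ is the image under $\rho$ of a cycle on $L$. The area of $\rho|L$ is at most $(1+\varepsilon)^d\Hm^d(L)$.

It remains to approximate $\rho|L$ by PL maps of nearly the same area. Since $d<m$, a $C^1$--small perturbation makes an open subset $L_0\subset L$ of full measure map into open $m$--simplices. Regard a finite subcomplex of $\widehat M$ containing the image as a Euclidean polyhedron. Take the secant approximations of $\rho|L$ for subdivisions of $L$ with small mesh and bounded shape, and compose them with a PL neighbourhood retraction. These PL maps are uniformly Lipschitz and converge uniformly to $\rho|L$, and their derivatives converge almost everywhere on $L_0$. So their areas converge, too. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
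We begin with the inequality $\ge$. By homotopy invariance it is enough to bound $\Hm^d(C)$ from below, where $C=C(f_1,f_2)$. We may assume this measure to be finite. Then $\Hm^{d+1}(C)=0$ and hence $\dim C\le d$ \cite[Chapter VII]{HW}.

Consider the liftings $g_\varepsilon$ of Lemma \ref{up}; the class $o(g_\varepsilon)$ does not depend on $\varepsilon$. The canonical lift of $D$ to $\widehat X$ embeds $V$ as an open subset of $\widehat M$. Now $g_\varepsilon$ maps $M-U_\varepsilon$ into $W$ and maps $(V,V-U_\varepsilon)$ to $(P,S)$. By excision and naturality, $o(g_\varepsilon)$ is therefore the image of the primary obstruction in
\[
H^c(V,V-U_\varepsilon;g_\varepsilon^*\pi_c(P,S)).
\]
So it can be represented in every neighbourhood of $U_\varepsilon\subset V\subset\widehat M$. As $\varepsilon$ is arbitrary, Lemma \ref{size} gives $\|o(g_\varepsilon)\|\le\Hm^d(C)$.

For the opposite inequality fix a lifting $g$, a PL cycle $z$ representing $o(g)$, and $\varepsilon>0$. We construct a pair homotopic to $F$ whose coincidence set has measure at most $\Hm^d(|z|)+2\varepsilon$.

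\smallskip
\textbf{Step I} (separating the sheets of $z$). Triangulate $M$ so that $z$ is simplicial in the lifted triangulation. Replace each $d$--simplex of $z$ by the cone on its boundary, with apex a generic point close to its barycentre in an adjacent open $m$--simplex. This preserves the homology class and changes the measure by less than $\varepsilon$. Since $d<m$, the projections to $M$ of distinct $d$--simplices now meet in dimension less than $d$.

After subdividing we have a triangulation $T$ of $M$ in which each $d$--simplex has at most one lift occurring in $z$. Call a $d$--simplex \emph{occupied} if it has one. The union $K_0$ of the occupied simplices has measure at most $\Hm^d(|z|)+\varepsilon$, where $z$ refers to the original cycle.

\smallskip
\textbf{Step II} (realizing $z$ as the obstruction cocycle). Consider the handle decomposition of $M$ associated with $T$ \cite[Chapter 6]{RS}. Let $M_-$ and $M_+$ be the unions of the handles of index less than $d$ and greater than $d$, respectively. The $d$--simplices $\sigma$ give disjoint handles $H_\sigma=I^d\times I^c$, $I=[-1,1]$, such that
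\[
I^d\times\{0\}\subset\sigma,\qquad H_\sigma\cap M_-=\partial I^d\times I^c,\qquad H_\sigma\cap M_+=I^d\times\partial I^c .
\]
The dual $c$--skeleton $\Gamma$ of $T$ is disjoint from $M_-$. After reparametrizing $I^d$ we may assume that it is disjoint from the compact set
\[
R:=M_-\cup\bigcup_\sigma\bigl([\tfrac12,1]\cdot\partial I^d\bigr)\times I^c .
\]

Read the handle decomposition backwards. Then $M_+$ consists of the handles of index less than $c$, and the $H_\sigma$ are the handles of index $c$. Every cocycle in the primary obstruction class is the obstruction cocycle of some deformation. So we may deform $g$ until $g(M_+)\subset O_W$ (cf \eqref{cover}) and the restriction of $g$ to $(H_\sigma,I^d\times\partial I^c)$ represents the element of $\pi_c(B,O_W)\cong\pi_c(B,W)$ prescribed by $z$.

If $\sigma$ is not occupied, this element is zero. If $\sigma$ is occupied, it lies in a single summand of \eqref{ind}; it is then a translate, under $\pi_1(W)$, of an element which comes from $\pi_c(P,S)$. Free homotopies of maps of pairs, extended over $M_+$ within $O_W$ and then over $M$, therefore achieve
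\[
g(M_+)\subset O_W,\qquad g(H_\sigma)\subset\begin{cases}O_P&\text{if $\sigma$ is occupied;}\\O_W&\text{otherwise.}\end{cases}
\]

\smallskip
\textbf{Step III} (constructing the coincidence set). In each occupied handle consider the convex cells
\[
(\tfrac12\tau)\times I^c\quad\text{and}\quad([\tfrac12,1]\cdot\tau')\times I^c ,
\]
where $\tau$ runs through all nonempty faces of $I^d$, including $I^d$ itself, and $\tau'$ through the proper ones. Their relative interiors partition the interior of $H_\sigma$.

Triangulate $M$ so that these cells and all handles are subcomplexes and so that $g$ maps each simplex into $O_W$ or into $O_P$. Then replace the simplices in the interior of each occupied handle by the cells above. In the resulting cell decomposition $g$ still maps each cell into $O_W$ or into $O_P$. Choose the barycentre of $(\frac12\tau)\times I^c$ on $(\frac12\tau)\times\{0\}$, and subdivide the convex cells linearly.

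Lemma \ref{down}, applied to $\kappa\circ g$, gives a pair $F'\sim F$ whose coincidence set $K$ is a polyhedron of dimension at most $d$. By its description, $K$ misses $M_+$ and the unoccupied handles. In an occupied handle it meets $(\frac12I^d)\times I^c$ only in points of the core $I^d\times\{0\}$, because the cells in $I^d\times\partial I^c$ are mapped into $W$. Thus
\[
K\subset K_0\cup K_1,\qquad K_1:=K\cap R .
\]
If $d=0$, then $R$ is empty and we are done.

\smallskip
\textbf{Step IV} (squeezing $K_1$). Each simplex of the barycentric subdivision of $T$ is the join of a face in the $(d-1)$--skeleton of $T$ and a face in $\Gamma$. In barycentric coordinates write accordingly $x=x_0+x_1$, and let $\lambda(x)$ be the sum of the coordinates of $x_1$. Since $K_1$ is compact and misses $\Gamma$, we have $\lambda\le a<1$ on $K_1$. On $\{\lambda\le a\}$ put
\[
h_t(x)=\frac{1-t\lambda(x)}{1-\lambda(x)}\,x_0+t\,x_1,\qquad0\le t\le1 .
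\]
For $t>0$ this extends along the join lines to a homeomorphism $h_t\sim\operatorname{id}$ of $M$ which preserves every simplex. In particular $h_t(K_0)=K_0$.

On each simplex the displayed formula is smooth in $(t,x)$, and $h_0$ takes values in the $(d-1)$--skeleton. Hence the $d$--dimensional Jacobian of $h_t|K_1$ tends uniformly to zero, and $\Hm^d(h_t(K_1))<\varepsilon$ for small $t$. The pair $F'\circ h_t^{-1}$ has the coincidence set $h_t(K)\subset K_0\cup h_t(K_1)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Wecken}]
Every class in $H_0(M_A;\mathcal G)$ can be represented at a single point. This gives (i). For $d=m-n$ the map $q\colon B_n\to X$ is a weak equivalence, so there is exactly one lifting $g$ up to homotopy. Then $o(g)$ is dual to the primary obstruction to deforming $F$ off $\Delta$. For a transverse pair this obstruction is the Thom class of the coincidence manifold, so $o_A(g)=[C_A]$.
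\end{proof}

\section{The stable range}\label{sec4}

We use the following result of Klein--Williams \cite[Sections 3 and 4]{KW}. For a fibration $Z\to M$ with fibres $Z_x$ put
\[
h(Z)=\pi_0\Bigl(\operatorname*{hocolim}_{x\in M}\ S^{-T_xM}\wedge\Sigma Z_x\Bigr),
\]
where $\Sigma Z_x$ is the unreduced suspension, based at one pole. The other pole defines a stable section, whose Poincar\'e dual is a class $\chi(Z)\in h(Z)$. By construction it is natural for maps of fibrations over $M$.

\emph{If the map $Z\to M$ is $(n-1)$--connected and $m\le2n-3$, then it has a section if and only if $\chi(Z)=0$.}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $m\ge n$.

Suppose that $C=C(f_1,f_2)$ has dimension $d$. Short paths define a map $V\to E$ on the neighbourhood $V=F^{-1}(\mathring D)$ of $C$. Up to homotopy, the inclusion $C\subset V$ factors through the nerve of a fine finite open cover of $C$ of order at most $d+1$. The same is then true for the inclusion of some neighbourhood of $C$. This neighbourhood contains the coincidence manifold of every sufficiently close generic approximation of $F=(f_1,f_2)$. Hence $\fil\widetilde\omega(f_1,f_2)\le d$. As the filtration is homotopy invariant, the inequality follows.

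Now assume $m\le2n-3$. Put $d=\fil\widetilde\omega(f_1,f_2)\le m-n$ and $c=m-d$, and write $B=B_c$, $P=P_c$. For a space $Z$ over $X=N\times N$ let $Z_M\to M$ be its homotopy pullback along $F$. Then $D_M\simeq E$, and by Theorem \ref{A} it suffices to find a section of $B_M\to M$. The maps $W\to X$ and $W\to B$ are $(n-1)$--connected, and hence so is $q$. So we must show that $\chi(B_M)=0$.

The space $X$ is the homotopy pushout of $B\leftarrow P\to D$, and homotopy pullbacks preserve homotopy pushouts. Therefore $\Sigma(B_M)_x$, the cofibre of $(B_M)_x\to*$, is also the cofibre of $(P_M)_x\to E_x$. For $e=(x,\theta)\in E$ let $P_e$ be the fibre of $P\to\Delta\cong N$ over $f_1(x)$. We conclude that
\[
h(B_M)\cong h(E;P):=\pi_0\Bigl(\operatorname*{hocolim}_{e=(x,\theta)\in E}\ S^{-T_xM}\wedge\Sigma P_e\Bigr).
\]
In the same way, and compatibly with $S\subset P$,
\[
h(W_M)\cong h(E;S)\cong\Omega_{m-n}(E;\widetilde\varphi).
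\]
This is the complement formula of \cite[Sections 5 and 6]{KW}. Under it $\chi(W_M)$ corresponds, up to sign, to $\widetilde\omega(f_1,f_2)$. Indeed, for generic $F$ the stable section is trivial outside a tubular neighbourhood of the coincidence manifold and is given inside by the normal coordinate, so its dual is the Pontryagin--Thom class of that manifold (cf also Crabb \cite{Cr}).

By naturality $\chi(B_M)$ is, up to sign, the image of $\widetilde\omega(f_1,f_2)$ in $h(E;P)$. It therefore comes from the analogous group $h(L;P)$ of a finite complex $L\to E$ of dimension $d$. By the Atiyah--Hirzebruch spectral sequence, $h(L;P)$ is built from subquotients of the twisted homology groups
\[
H_i\bigl(L;\pi^S_{m-i-1}(P_e)\bigr),\qquad0\le i\le d .
\]
Here $c-1\le m-i-1\le2n-4$. The space $P_e$ is $(n-2)$--connected, so in these degrees its stable and unstable homotopy groups agree. They vanish by the definition of $P_c$. Thus $h(L;P)=0$ and $\chi(B_M)=0$.
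\end{proof}

\section{Maps defined on spheres}\label{sec5}

Let $M=S^m$ and $m\ge n\ge3$. Since $q$ induces an isomorphism of fundamental groups, base points cause no difficulty, and Theorem \ref{general} reads
\begin{equation}\label{subgroup}
\dim F'^{-1}(Y)\le m-c\ \text{ for some }F'\sim F
\quad\Longleftrightarrow\quad[F]\in q_*\pi_m(B_c).
\end{equation}
In particular, the classes with this property form a subgroup of $\pi_m(X)$.

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $0\le d=\MD(f_1,f_2)<r$. Then $m\ge n$, and $c=m-d$ satisfies $n\le c\le m$. The Moore--Postnikov tower provides a map $P_m\to P_c$ under $S$ and over $\Delta$, and hence a map $B_m\to B_c$. By \eqref{subgroup} and Theorem \ref{A}(ii) it suffices to show that this map is onto on $\pi_m$.

Pass to universal covers. The space $\widetilde B_c$ arises from $\widetilde W$ by attaching a copy of $\widetilde P_c$ to each boundary component $\widetilde S$, and any element of $\pi_m(\widetilde B_c)$ involves only finitely many copies. We replace them by copies of $\widetilde P_m$, one at a time. So let $Z$ be $\widetilde W$ with copies of either kind attached to some boundary components, and let $\widetilde S$ be a further component. We have to show that
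\begin{equation}\label{onto}
\pi_m(Z\cup_{\widetilde S}\widetilde P_m)\longrightarrow\pi_m(Z\cup_{\widetilde S}\widetilde P_c)
\end{equation}
is onto.

Choose $D$ so that its fibres lie in the slices $\{y\}\times N$. Then the first projection makes $(\widetilde W,\widetilde S)$ a bundle pair over $\widetilde N$. Its fibre is the universal cover of $N$ minus an open ball, together with one boundary sphere. This cover is $r$--connected and the sphere is $(r-1)$--connected, so $(\widetilde W,\widetilde S)$ is $r$--connected. The pair $(Z,\widetilde W)$ is $(c-1)$--connected and $c-1\ge r$. Hence $(Z,\widetilde S)$ is $r$--connected.

Since $m\le(c-1)+r$, the Blakers--Massey theorem shows that the second arrow in
\[
\pi_m(\widetilde P_m,\widetilde S)\longrightarrow\pi_m(\widetilde P_c,\widetilde S)\longrightarrow\pi_m(Z\cup\widetilde P_c,Z)
\]
is onto. The first arrow is an isomorphism by \eqref{rel}. Therefore $\pi_m(Z\cup\widetilde P_m,Z)$ maps onto $\pi_m(Z\cup\widetilde P_c,Z)$. A comparison of the exact sequences of these two pairs shows that \eqref{onto} is onto.
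\end{proof}

\begin{proof}[Proof of the statements in Example \ref{ex}]
(a) For $N=S^n$ we may take $r=n-1$. Moreover $\MC(f,*)$ is finite exactly if $[f]$ is a suspension \cite[Section 1]{K2}. This gives the first claim.

For the second claim it remains to show $\MD(f,*)\le n-1$ when the Hopf invariant $H(f)\in\pi_m(S^{2n-1})$ is nonzero. We use the EHP sequence, which is exact in our range \cite[XII.2]{W}. By Freudenthal's theorem $H(f)=\Sigma^n\alpha$ for a suspension $\alpha\in\pi_{m-n}(S^{n-1})$. By exactness the Whitehead product $[\iota,\alpha]$ vanishes. So there are maps $S^{n-1}\times S^{m-n}\to S^{n-1}$ of types $(\iota,\pm\alpha)$. The Hopf construction of one of them has Hopf invariant $H(f)$, and hence differs from $[f]$ by a suspension. Its inverse image of one pole is $S^{n-1}$. Now use the subgroup property in \eqref{subgroup}.

(b) After lifting to $X=S^n$, the set $Y$ consists of the two poles. Let $P$ be the Postnikov section of $S^{n-1}$ used for $c=m-d$. Then $B_c$ is the double mapping cylinder of $P\leftarrow S^{n-1}\to P$, and up to homotopy $q$ collapses each end to a point. The folding map $B_c\to P$ has a section on which $q$ is constant. Its homotopy fibre is $\Sigma\Phi$, where $\Phi$ is the homotopy fibre of $S^{n-1}\to P$, ie the $(c-2)$--connected cover. On $\Sigma\Phi$ the map $q$ is the suspension of $\Phi\to S^{n-1}$. Thus $q_*\pi_m(B_c)$ is the image of $\pi_m(\Sigma\Phi)$.
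\end{proof}

\section{Three-dimensional targets}\label{sec6}

For $n=3$ and $c=4$ the relevant Postnikov section is $S^2=\CP^1\subset\CP^\infty$. This makes it possible to compute $\pi_m(B_4)$ completely in terms of homotopy groups of spheres.

\begin{proof}[Proof of Theorem \ref{E}]
(i) Let $Y\subset X=S^3$ consist of $k$ points; by isotopy their position is irrelevant. Then $W$ is $S^3$ minus $k$ open balls, and $B=B_4$ is $W$ with a copy of $\CP^\infty$ attached to each boundary sphere. By \eqref{subgroup} we must show that $q_*\pi_m(B)=T_k$.

\smallskip
\emph{The case $k=1$.} Here $B=\CP^\infty\cup_{\CP^1}D^3$, and up to homotopy $q$ collapses $\CP^\infty$. Regard $\CP^\infty$ and $\HP^\infty$ as the quotients of the unit sphere $S^\infty\subset\mathbb H^\infty$ by $S^1\subset S^3$. The projection $\CP^\infty\to\HP^\infty$ is constant on $\CP^1=S^3/S^1$. So it extends to a map $\psi\colon B\to\HP^\infty$ which is constant on $D^3$.

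Let $Z\to B$ be the principal $S^3$--bundle induced by $\psi$. Over $\CP^\infty$ it is $S^\infty\times S^3/S^1$, with projection $(w,aS^1)\mapsto waS^1$. Over $D^3$ it is $S^3\times D^3$, with projection given by the rotation action $(w,x)\mapsto w\cdot x$. Hence
\[
Z=(S^\infty\times S^2)\cup_{S^3\times S^2}(S^3\times D^3)\simeq S^3*S^2=S^6 ,
\]
and the composite $Z\to B\to S^3$ is the Hopf construction $\pm\beta$.

Next consider $\CP^2\cup D^3\simeq S^4$ inside $B$. On it $q$ is the suspension $\eta$ of the attaching map $\eta_2\colon S^3\to\CP^1$. Also $\psi$ has degree $\pm1$ on $H_4$, since $c_2(L\oplus L^{-1})=-c_1(L)^2$ for a line bundle $L$. Consequently $\psi_*$ maps the image of $\Sigma\pi_{m-1}(S^3)\subset\pi_m(S^4)$ onto $\pi_m(\HP^\infty)$. The homotopy sequence of $Z\to B\to\HP^\infty$ now yields
\[
q_*\pi_m(B)=\eta\circ\Sigma\pi_{m-1}(S^3)+\beta\circ\pi_m(S^6).
\]
This is $T_1$, because $\pi_{m-1}(S^2)=\eta_2\circ\pi_{m-1}(S^3)$ for $m\ge4$.

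\smallskip
\emph{The case $k\ge2$.} Up to homotopy $B$ is a wedge of $k-1$ two-spheres with cells of even dimensions $\ge4$ attached. So $B$ is simply connected, $H_2(B)\cong\Z^{k-1}$ and $H^3(B)=0$. Let $Z\to B$ be the principal $(S^1)^{k-1}$--bundle with $2$--connected total space. Then $\pi_m(Z)\cong\pi_m(B)$.

The class of each boundary sphere of $W$ is a member of a basis of $H_2(B)$. Hence over each pair $(\CP^\infty,\CP^1)$ the total space is $(S^\infty,S^3)\times(S^1)^{k-2}$. We may replace $S^\infty$ by a hemisphere $D^4$ bounded by $S^3$ without changing the homotopy type. This turns $Z$ into a closed smooth $2$--connected manifold of dimension $k+2$: the union of a torus bundle over $W$ and $k$ copies of $D^4\times(S^1)^{k-2}$.

If $k=2$, then $Z=D^4\cup(S^3\times[0,1])\cup D^4=S^4$, and $Z\to S^3$ is the suspended Hopf map. So the image is $T_2$.

If $k=3$, then $Z$ is a homotopy $5$--sphere. The image is $\gamma\circ\pi_m(S^5)$ for a class $\gamma\in\pi_5(S^3)=\{0,\eta^2\}$ which does not depend on $m$. To see that $\gamma\ne0$ it suffices, by \eqref{subgroup}, to exhibit an essential map $S^5\to S^3$ with three one-dimensional point inverses.

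Let the diagonal torus $\mathbb T\subset SU(3)$ act on $S^5\subset\mathbb C^3$. An orbit is determined by the point $(|z_1|^2,|z_2|^2,|z_3|^2)$ of a triangle and by $z_1z_2z_3$. So the orbit space is the product of a triangle and a circle, with the circles over the boundary collapsed. This is $S^3$. The three orbits over the vertices are circles. Over the interior of the triangle the orbit map is a smooth submersion, and the normal framing of a fibre is $\mathbb T$--invariant. The associated stable tangential framing differs from the Lie framing of the torus by the map $\mathbb T\subset SU(3)\subset SO(6)$. This map is nullhomotopic because $SU(3)$ is $2$--connected. The torus with its Lie framing is the nonzero element of $\pi_2^S$, so the orbit map is essential.

If $k=4$, then $Z$ is a closed $2$--connected $6$--manifold. Its Euler characteristic vanishes, since that of each piece and of each intersection does. By Smale \cite{Sm} a closed smooth $2$--connected $6$--manifold is homeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$. So $Z\cong S^3\times S^3$, and $\pi_m(Z)$ is generated by the images of the two factors. Each factor maps to $S^3$ with degree zero, because $H^3(B)=0$. Hence $q_*\pi_m(B)=0$. The case $k>4$ follows by forgetting points.

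\smallskip
(ii) The manifold $N$ has a nowhere zero vector field, so $(f_2,f_2)$ is loose. By the subgroup property in \eqref{subgroup}, $\MD(f_1,f_2)=\MD(f_1-f_2,*)$. Homotopies of $f_1-f_2$ correspond to homotopies of $\tilde f_1-\tilde f_2$, and the inverse image of $*$ is the inverse image of the $k$ points of $S^3$ above $*$. Now apply (i). The choice of the $\tilde f_i$ does not matter, since the deck transformations have degree one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
Claim (i) follows from $T_4=0$ and the case $k=3$. Since $S^3$ is a topological group, composition of classes with target $S^3$ is additive in both variables. So $2\eta=0$ and $12\beta=0$ imply $12\,T_1=0$, which gives (ii).
\end{proof}

\begin{example}
Let $N=S^3/\Z_3$, and let $f\colon S^5\to N$ be covered by $\eta^2$. Koschorke's criterion for spherical space forms \cite[Section 6]{K2} gives $\MC(f,*)=\infty$, because the Hopf--Hilton homomorphism is injective on $\pi_4(S^2)$. By Theorem \ref{E} we therefore have $\MD(f,*)=1$. So the bound $r=1$ of Theorem \ref{D} is attained. If $\Z_3$ is replaced by a group of order at least four, then $\MD(f,*)=2$. If it is replaced by a group of order at most two, then $\MD(f,*)=0$, since $\eta^2$ is a suspension.
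\end{example}

\end{document}
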